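\documentclass{amsart}
\usepackage{amssymb}

\title{Convergence of torsion growth in long abelian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pdet}{\det{}'}

\begin{document}

\begin{abstract}
Silver and Williams conjectured that the torsion numbers of abelian coverings of a link exterior have a limiting growth rate, given by a Mahler measure. We prove this for two-component links along every sequence of lattices of index $N$ whose shortest vector has length tending to infinity and $o(\sqrt N/\log N)$. That length is always at most $\sqrt N$; the remaining logarithmic range is left open. A similar result holds in higher rank. The main tool is a Gelfond inequality in several variables, which comes from a bound for linear forms in two logarithms that improves with the number of roots of unity in the field.
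\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be the exterior of a link with $m$ components in the three-sphere, and let $G=H_1(M)=\Z^m$. A subgroup $H\subset G$ of finite index $N$ determines a covering $M_H$ of degree $N$. Let $\alpha(H)$ be the least sup-norm of a nonzero vector of $H$. The coverings $M_H$ approach the maximal abelian covering when $\alpha(H)$ tends to infinity, and we are interested in the size of $H_1(M_H)_{\tors}$ in this regime. Write $\Delta$ for the first nonzero Alexander polynomial of the link, and $\mm(\Delta)$ for its logarithmic Mahler measure, the mean of $\log|\Delta|$ over the unit torus $\T^m$. The conjecture of Silver and Williams \cite[Conjecture 6.1]{SW}, in the form studied by Raimbault \cite{Rai}, is that
\begin{equation}\label{conj}
\lim_{\alpha(H)\to\infty}\frac{\log|H_1(M_H)_{\tors}|}{N}=\mm(\Delta).
\end{equation}

For knots this is known; it goes back to Riley \cite{Ril} and to Gonz\'alez-Acu\~na and Short \cite{GAS}, and was completed in \cite{SW}. The essential input is Gelfond's theorem that a fixed algebraic number cannot be exponentially close to roots of unity other than itself. For links, Silver and Williams proved \eqref{conj} with an upper limit when the first Alexander polynomial is nonzero. Raimbault \cite{Rai} proved that the upper limit is always at least $\mm(\Delta)$, and L\^e \cite{Le} that it is equal to it. Like Schmidt \cite[\S21]{Sch} before them, Raimbault and L\^e use special sequences of lattices in which one period is chosen very large after the others have been fixed.

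What is missing for a general sequence is a version of Gelfond's theorem in several variables. There are two situations in which one can do without it. Lind, Schmidt and Verbitskiy \cite{LSV}, and then Dimitrov and Habegger \cite{DH}, treated the \emph{atoral} polynomials, whose zeros in $\T^m$ have codimension at least two. Dimitrov \cite{Dim} treated all polynomials along the lattices $n\Z^m$, for which a single Galois orbit of characters is negligible; this also follows from work of Habegger \cite{Hab}. But the Alexander polynomial of a link is reciprocal, so it often vanishes on a hypersurface of $\T^m$. If moreover $G/H$ is cyclic, one very small value of $\Delta$ at a character of $G/H$ could cancel all of the expected growth.

We prove the following. Recall that for $m=2$ Minkowski's theorem gives $\alpha(H)\le\sqrt N$ for every $H$.

\begin{theo}\label{Main1}
For a link with two components, \eqref{conj} holds along every sequence of subgroups with
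$$\alpha(H)\to\infty\qquad\text{and}\qquad\alpha(H)=o\Bigl(\frac{\sqrt N}{\log N}\Bigr).$$
\end{theo}

There is no hypothesis on $\Delta$ or on the arithmetic of $N$. The theorem covers, for instance, the coverings with group $\Z/n_1\times\Z/n_2$ as soon as $n_1$ and $n_2/(n_1\log^2n_1)$ tend to infinity.

For general $m\ge2$, let $\lambda_1\le\dots\le\lambda_m$ be the successive minima of $H$ for the sup-norm, and put
$$\omega(H)=\lambda_1\cdots\lambda_{m-1}.$$
Thus $\omega(H)=\alpha(H)$ if $m=2$. Minkowski's second theorem gives $N/m!\le\omega(H)\lambda_m\le N$. Hence $\omega(H)\le N^{1-1/m}$, and $N/\omega(H)$ is comparable to the diameter of the covering. Call a nonzero $P\in\Z[G]$ \emph{admissible} if the Newton polytope of each of its irreducible factors has dimension $0$, $1$ or $m$. For $m=2$ every nonzero polynomial is admissible.

\begin{theo}\label{Main2}
Let $X$ be a finite connected CW-complex with a surjection $\pi_1(X)\to G=\Z^m$, let $\widehat X$ be the corresponding covering and $X_H=H\backslash\widehat X$. Suppose that the first nonzero Alexander polynomial $\Delta$ of $H_i(\widehat X)$ is admissible. There is a constant $C$ such that, as $\alpha(H)\to\infty$,
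$$\Bigl|\frac{\log|H_i(X_H)_{\tors}|}{N}-\mm(\Delta)\Bigr|\le C\,\frac{\omega(H)^2\log^2N}{N}+o(1).$$
\end{theo}

So the limit exists whenever the diameter of $X_H$ is large compared with $\sqrt N\log N$. Theorem \ref{Main1} is the case $m=2$, $i=1$. The error term comes from the next inequality, in which $H^\perp\subset\T^m$ is the group of characters of $G/H$.

\begin{theo}\label{Gelfond}
For every $P\in\Z[G]$ there is a constant $C$ such that, for all $H$ and all $\zeta\in H^\perp$ with $P(\zeta)\ne0$,
$$\log|P(\zeta)|\ge-C\,\omega(H)^2\log^2(2N).$$
\end{theo}

Unlike the estimates of \cite{Dim}, \cite{Hab} and the unconditional ones of \cite{Che}, this has no exceptional set. It is deduced from a statement in one variable. Let $h$ be the absolute logarithmic Weil height, and $\mu_q$ the group of $q$th roots of unity.

\begin{theo}\label{logs}
There is an absolute constant $c$ with the following property. Let $K\subset\C$ be a number field of degree $D$ containing $\mu_q$. If $\beta\in K^\times$, $\xi\in\mu_n$ and $\beta\ne\xi$, then
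$$\log|\beta-\xi|\ge-c\,\frac{D^2}{q}\,\max\{1,Dh(\beta)\}\,\log^2(2Dn).$$
\end{theo}

Without the factor $1/q$, this is the bound of Laurent, Mignotte and Nesterenko \cite[Th\'eor\`eme 3]{LMN}, up to the value of $c$. Its use for our problem, after restricting $P$ to a one-parameter subgroup, is discussed in the introduction of \cite{DH}. The factor $1/q$ is, to my knowledge, new. It is what makes Theorem \ref{Gelfond} hold for all lattices. For the group $\Z/n_1\times\Z/n_2$ with $n_1\le n_2$, it replaces $n_1^3$ by $n_1^2$, and so moves the range of validity from roughly $n_2>n_1^2$ to roughly $n_2>n_1$.

\subsection*{Limitations and outline}
The full conjecture is not proved here, even for two components. Most lattices of a given index have $\alpha(H)$ comparable to $\sqrt N$, and for those Theorem \ref{Gelfond} falls short by a factor of about $\log^2N$. The point of Theorem \ref{Main1} is that it applies to every sequence in an explicit range.

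Section 1 lists the results we quote. Section 2 proves Theorems \ref{logs} and \ref{Gelfond}. Section 3 shows that only boundedly many characters can affect a Riemann sum for the Mahler measure. Section 4 passes from Riemann sums to homology, and Section 5 gives examples and further consequences. Two lemmas on polynomials in one variable are proved in the appendix.

\section{Review of results on torsion points}

We identify $\Z[G]$ with the ring of Laurent polynomials in $m$ variables. We write $|v|$ for the sup-norm, $\ee(z)=e^{2\pi iz}$, and $t^a=(t^{a_1},\dots,t^{a_k})$ for $t\in\C^\times$ and $a\in\Z^k$. The \emph{length} of a polynomial is the sum of the moduli of its coefficients, and $\|Q\|$ denotes the largest of these moduli. The symbol $o(\cdot)$ always refers to a sequence of subgroups with $\alpha(H)\to\infty$. Constants $C$ may depend on the polynomials and complexes under consideration, but not on $H$ or $N$.

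\subsection{Riemann sums}
As $\alpha(H)\to\infty$ the groups $H^\perp$ become equidistributed in $\T^m$, as one sees by testing against characters. In particular a nonzero polynomial $P$ has $o(N)$ zeros in $H^\perp$. We say that \emph{the Riemann sums of $P$ converge} along a sequence if
$$\frac1N\sum_{\zeta\in H^\perp,\ P(\zeta)\ne0}\log|P(\zeta)|\longrightarrow\mm(P).$$
This is known along every sequence in two cases.
\begin{itemize}
\item[(R1)] The Newton polytope of $P$ has dimension at most one. This reduces at once to one variable, where it is a consequence of Gelfond's theorem \cite[Lemma 21.8]{Sch}.
\item[(R2)] The zeros of $P$ in $\T^m$ lie in an algebraic subset of $(\C^\times)^m$ of codimension at least two (\cite{LSV}, \cite[Theorem 1.2]{DH}).
\end{itemize}

\begin{lem}\label{ui}
Suppose that the Riemann sums of $P$ converge. For every $\delta>0$,
\begin{equation}\label{tail}
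\frac1N\sum_{\zeta\in H^\perp,\ P(\zeta)\ne0}\log^+\frac{\delta}{|P(\zeta)|}\longrightarrow\int_{\T^m}\log^+\frac{\delta}{|P|}.
\end{equation}
If the sets $E_H\subset H^\perp$ contain no zero of $P$ and $|E_H|=o(N)$, then $\sum_{E_H}\bigl|\log|P|\bigr|=o(N)$.
\end{lem}

\begin{proof}
We have $\log^+(\delta/|P|)=\log\max(|P|,\delta)-\log|P|$, and the first term on the right is continuous. This gives \eqref{tail}. The integral in \eqref{tail} tends to zero with $\delta$, while $\log\max(|P|,\delta)$ is bounded for fixed $\delta$. The second assertion follows.
\end{proof}

\subsection{Diophantine and analytic results}
A \emph{coset} is a translate of a connected algebraic subgroup of $(\C^\times)^m$.
\begin{itemize}
\item[(D1)] (Laurent \cite{Lau84}.) The Zariski closure of a set of torsion points is a finite union of cosets, each of which contains a torsion point.
\item[(D2)] (Evertse, Schlickewei and Schmidt \cite[Theorem 1.1]{ESS}.) Let $c_1,\dots,c_k\in\C^\times$ and let $\Gamma\subset(\C^\times)^k$ be a group of finite rank. The number of solutions $y\in\Gamma$ of $\sum c_jy_j=1$ with no vanishing subsum is bounded in terms of $k$ and the rank.
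\item[(D3)] (Ax \cite{Ax}.) If $Y\subset\C^m$ is an irreducible algebraic curve, the Zariski closure of $\ee(Y)$ is a coset.
\item[(D4)] (Habegger \cite[Theorem 2]{Hab}.) Let $\mathcal X\subset\R^m$ be closed and definable in a polynomially bounded o-minimal structure. Let $\mathcal X^{\rm alg}$ be the union of its connected infinite semialgebraic subsets, and let $\varepsilon>0$. There are $c_1\ge1$ and $\vartheta\in(0,1]$ such that the following holds for all $T\ge1$ and $\lambda\ge1/\vartheta$. At most $c_1T^\varepsilon$ rational points of height at most $T$ are within $c_1^{-1}T^{-\lambda}$ of $\mathcal X$ without being within $T^{-\vartheta\lambda}$ of $\mathcal X^{\rm alg}$.
\item[(D5)] (Nazarov \cite{Naz}.) There is an absolute constant $c_2$ such that $\|Q\|\le(c_2/\operatorname{meas}E)^{k-1}\sup_E|Q|$ for every $Q\in\C[t^{\pm1}]$ with at most $k$ terms and every set $E\subset\T^1$ of positive measure.
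\end{itemize}

\subsection{Modules}
For a $\Z[G]$-module $\mathcal M$ put $\mathcal M_H=\mathcal M\otimes_{\Z[G]}\Z[G/H]$. If $\mathcal M$ is finitely generated, its first nonzero Alexander polynomial $\Delta$ is the order of its $\Z[G]$-torsion submodule. We need two facts.
\begin{itemize}
\item[(M1)] (L\^e \cite{Le}.) We have $\limsup_{\alpha(H)\to\infty}N^{-1}\log|(\mathcal M_H)_{\tors}|=\mm(\Delta)$.
\item[(M2)] (Lind, Schmidt and Ward \cite[\S4]{LSW}.) If $f,g\in\Z[G]$ are nonzero and coprime, the action of $G$ on the Pontryagin dual of $\Z[G]/(f,g)$ has zero topological entropy.
\end{itemize}

\section{A Gelfond inequality in several variables}

\subsection{A zero estimate}
We use Laurent's interpolation determinants \cite{Lau94} together with Nesterenko's zero estimate from \cite{LMN}, whose short proof we recall. The group law of $\C\times\C^\times$ is written additively.

\begin{lem}\label{zero}
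Let $\Sigma_1,\Sigma_2\subset\C\times\C^\times$. Suppose that the second coordinate takes at least $L$ values on $\Sigma_1$, and the first takes at least $TL$ values on $\Sigma_2$. Then no nonzero $F\in\C[z,y]$ with $\deg_zF<T$ and $\deg_yF<L$ vanishes on $\Sigma_1+\Sigma_2$.
\end{lem}

\begin{proof}
Suppose that $F=\sum_{i=1}^rF_i(z)y^{l_i}$ vanishes there, with distinct $l_i$ and nonzero $F_i$. The monomials $y^{l_i}$ are independent on $\Sigma_1$, so there are points $(z_j,y_j)\in\Sigma_1$, $1\le j\le r$, with $\det(y_j^{l_i})\ne0$. The polynomial $\det\bigl(F_i(z+z_j)y_j^{l_i}\bigr)$ has degree less than $TL$. It is nonzero, since its leading coefficient is $\det(y_j^{l_i})$ times the product of those of the $F_i$. But it vanishes at $z$ for every $(z,y)\in\Sigma_2$, because the vector $(y^{l_i})_i$ is then in the kernel of the matrix. This is a contradiction.
\end{proof}

The lemma asks for many distinct values of $y$. In the usual argument they are powers of $\beta$, whose heights have to be paid for. We shall also use their products with the roots of unity in $K$, which gives $q$ times as many values of the same height.

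\subsection{Proof of Theorem \ref{logs}}
Put $A=\max\{1,Dh(\beta)\}$. Since $\varphi(q)\le D$, we have $q\le2D^2$ and $q\le D(1+\log_2q)$. We can therefore choose an absolute constant $c_0$ so that $L=\lceil c_0D\log(2Dn)\rceil$ satisfies
\begin{equation}\label{Lchoice}
L\ge q,\qquad e^L\ge D^2n,\qquad (D+1)\bigl(1+\log L+\log(2enq)\bigr)\le L/16.
\end{equation}
Put
$$S=\lceil600L/q\rceil,\qquad R=\lceil SA\rceil,\qquad T=600R,\qquad \nu=TL.$$
Then $600LSA\le\nu\le1200\cdot601\,AL^2/q$. It suffices to derive a contradiction from
\begin{equation}\label{close}
|\beta/\xi-1|<e^{-\nu}.
\end{equation}

\subsubsection*{Degenerate cases}
If $\beta$ is a root of unity, its order is at most $2D^2$. Then $\beta/\xi\ne1$ has order at most $2D^2n$, so $|\beta/\xi-1|\ge2/(D^2n)$, contrary to \eqref{close}.

Suppose next that $\xi^s\in\mu_q$ for some $0<s<S$. Then $(\beta/\xi)^s$ is an element of $K$ different from $1$, of height $sh(\beta)$. Liouville's inequality gives $|(\beta/\xi)^s-1|\ge2^{-D}e^{-SA}$, whereas \eqref{close} gives the upper bound $2Se^{-\nu}$. This is again a contradiction.

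\subsubsection*{A nonzero determinant}
Write $\xi=\ee(\theta)$ with $\theta\in\frac1n\Z$. The points
$$\bigl(z,\ \beta^s\,\ee(z-s\theta)\bigr),\qquad s\in\Z,\quad z\in s\theta+\tfrac1q\Z,$$
form a subgroup of $\frac1{nq}\Z\times K^\times$. Let $\Sigma(R',S')$ be the set of those with $0\le z<R'$ and $0\le s<S'$. Since the degenerate cases are excluded, the second coordinate takes $qS\ge L$ values on $\Sigma(1,S)$, and the first takes $qRS\ge TL$ values on $\Sigma(R,S)$. The sum of these two sets lies in $\Sigma(2R,2S)$. By Lemma \ref{zero}, there are $\nu$ points $(z_j,y_j)\in\Sigma(2R,2S)$ such that the square matrix
$$\mathcal A=\left(\binom{nqz_j}{k}y_j^{\,l}\right)_{(k,l),\,j}\qquad(0\le k<T,\quad 0\le l<L)$$
is invertible. For $z\in\C$ with $|z|\le T$ and for $k<T$,
\begin{equation}\label{binom}
\left|\binom{nqz}{k}\right|\le\frac{(2nqT)^k}{k!}\le B:=(2enq)^T.
\end{equation}

\subsubsection*{Lower bound}
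Each entry of $\mathcal A$ is the product of a rational integer of modulus at most $B$, a root of unity in $K$, and a power $\beta^{ls}$ with $0\le ls\le2LS$. Hence $|\det\mathcal A|_v\le\max(1,|\beta|_v)^{2LS\nu}$ at each finite place $v$ of $K$. At the archimedean places the same bound holds with an extra factor $(\nu B)^\nu$. The product formula gives
\begin{equation}\label{lower}
\nu^{-1}\log|\det\mathcal A|\ge-D\log(\nu B)-2LSA.
\end{equation}

\subsubsection*{Upper bound}
Let $\phi_{k,l}(z)=\binom{nqz}{k}\ee(lz)$. By \eqref{binom}, this entire function is bounded by $B'=Be^{4\pi eLR}$ on the disc $|z|\le2eR$. By Cauchy's inequalities, on $|z|\le2R$ it differs by at most $2B'e^{-\nu/2}$ from its Taylor polynomial of degree $\nu/2-1$.

The entries of $\mathcal A$ are $\phi_{k,l}(z_j)(\beta/\xi)^{ls_j}$, and \eqref{close} gives $|(\beta/\xi)^{ls_j}-1|\le4LSe^{-\nu}\le e^{-\nu/2}$. So $\mathcal A$ has operator norm at most $2\nu B'$. It is also within operator norm $3\nu B'e^{-\nu/2}$ of the matrix of values of the Taylor polynomials, which has rank at most $\nu/2$. Multiplying singular values, we get
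\begin{equation}\label{upper}
\nu^{-1}\log|\det\mathcal A|\le\log(3\nu B')-\nu/4.
\end{equation}

\subsubsection*{Conclusion}
By \eqref{lower} and \eqref{upper},
$$\nu/4\le(D+1)\log(3\nu B)+4\pi eLR+2LSA.$$
Now $\log(3\nu B)\le T(1+\log L+\log(2enq))$, so the first term on the right is at most $\nu/16$ by \eqref{Lchoice}. The other two add up to at most $37LR<\nu/16$. This contradiction proves the theorem.\qed

\subsection{Reduction to one variable}

\begin{lem}\label{line}
Let $H\subset\Z^k$ have finite index $N$, with $k\ge2$. There are a primitive vector $a\in\Z^k$ and an integer $q\ge1$ with $q|a|\le(k-1)!\,\omega(H)$ such that:
\begin{itemize}
\item[(i)] every $\zeta\in H^\perp$ can be written $\zeta=\eta\,\xi^a$ with $\eta\in\mu_q^k$ and $\xi\in\mu_N$;
\item[(ii)] the elements of $H^\perp$ of the form $\xi^a$ form a subgroup of index at most $q$.
\end{itemize}
\end{lem}

\begin{proof}
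Let $U\subset H$ be generated by independent vectors of norms $\lambda_1,\dots,\lambda_{k-1}$. Its saturation $U'$ is the set of integral vectors orthogonal to some primitive $a$. Put $q=[U':U]$. The maximal minors of the chosen basis of $U$ are, up to sign, the coordinates of $qa$. This gives the bound for $q|a|$.

Choose $b\in\Z^k$ with $\langle a,b\rangle=1$, so that $\Z^k=U'\oplus\Z b$. View $\zeta\in H^\perp$ as a character of $\Z^k$, let $\xi\in\mu_N$ be its value at $b$, and put $\eta=\zeta\xi^{-a}$. Then $\eta$ is trivial on $U\oplus\Z b$, which has index $q$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gelfond}]
Let $P$ have $k$ terms and length $\ell$. Write $\zeta=\eta\xi^a$ as in Lemma \ref{line}, and put $Q(t)=P(\eta t^a)$. This polynomial has at most $k$ terms and coefficients in $\Z[\mu_q]$, and its Galois conjugates have length at most $\ell$. Its exponents lie in $[-d,d]$ for an integer $1\le d\le C|a|$. Also $Q(\xi)=P(\zeta)\ne0$.

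Let $\rho$ be the minimum of $1$ and of the distances from $\xi$ to the roots of $Q$ in $\C^\times$. Lemmas \ref{near} and \ref{arith}(i) give
\begin{equation}\label{toroot}
\log|P(\zeta)|\ge-q\log\ell-k\log(6d^2)+k\log\rho.
\end{equation}
If $\rho<1$, let $\beta$ be a nearest root and $K=\Q(\mu_q,\beta)$. Then $D\le2qd$, and $Dh(\beta)\le q\log\ell$ by Lemma \ref{arith}(ii). Theorem \ref{logs} gives
$$\log\rho\ge-4c\,(qd)^2(1+\log\ell)\log^2(4qdN).$$
Since $qd\le C\omega(H)\le CN$, the theorem follows.
\end{proof}

\section{Convergence of Riemann sums}

The result of this section is the following.

\begin{prop}\label{Riemann}
Let $P$ be admissible. There is a constant $C$ such that, for all sets $Y_H\subset H^\perp$ containing no zero of $P$ and with $|Y_H|=N-o(N)$,
$$-C\omega(H)^2\log^2N-o(N)\le\sum_{\zeta\in Y_H}\log|P(\zeta)|-N\mm(P)\le o(N).$$
\end{prop}

Many characters can be close to the zeros of $P$, and we cannot afford to apply Theorem \ref{Gelfond} to each of them. We show that it is needed for only a bounded number.

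\subsection{Cosets in the hypersurface}\label{setup}
Fix an irreducible $f\in\Z[G]$ whose Newton polytope has dimension $m\ge2$. Let $k$ be its number of terms, $\ell$ its length, and $V\subset(\C^\times)^m$ its zero set. For nonzero $a\in\Z^m$, let $f_{a,j}$ be the sum of the terms of $f$ whose exponent has scalar product $j$ with $a$. Thus
$$f(xt^a)=\sum_jf_{a,j}(x)\,t^j.$$
Let $Z_a\subset V$ be the set of common zeros of the $f_{a,j}$, and put $\Phi_a(x)=\sum_jf_{a,j}(x)f_{a,j}(x^{-1})$. These depend only on a partition of the support of $f$, so only finitely many distinct ones occur. The set $Z=\bigcup_aZ_a$ is closed, and it is the union of the cosets of positive dimension contained in $V$.

Each $Z_a$ has codimension at least two. Otherwise the $f_{a,j}$ would have a nontrivial common factor in $\Q[G]$. That factor would divide $f$, hence be $f$ up to a unit. But $f$ cannot divide a nonzero polynomial whose support lies in a hyperplane. On $\T^m$ we have $\Phi_a=\sum_j|f_{a,j}|^2$, so (R2) applies to $\Phi_a$.

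For $\zeta\in\T^m\setminus V$ define
$$u(\zeta)=\log^+\frac1{|f(\zeta)|},\qquad w(\zeta)=\sum_{\Phi}\log^+\frac1{\Phi(\zeta)},$$
where $\Phi$ runs over the distinct $\Phi_a$. By Lemma \ref{ui},
\begin{equation}\label{wsmall}
\sum_{\zeta\in E_H}w(\zeta)=o(N)\qquad\text{if } E_H\subset H^\perp\setminus V\text{ and }|E_H|=o(N).
\end{equation}
Since the $f_{a,j}$ are Lipschitz near $\T^m$, we also have
\begin{equation}\label{distZ}
\dist(\zeta,Z)\ge C^{-1}e^{-w(\zeta)}.
\end{equation}

\subsection{Moderately small values}

\begin{lem}\label{moderate}
Let $A>0$ be fixed. If $E_H\subset H^\perp\setminus V$ and $|E_H|=o(N)$, then
$$\sum_{\zeta\in E_H}\min\{u(\zeta),A\log N\}=o(N).$$
\end{lem}

\begin{proof}
Take $a$ and $q$ from Lemma \ref{line}. Then $H^\perp$ is a disjoint union of at most $q$ sets $\{\zeta_0\xi^a:\xi\in\mu_n\}$, each with $n$ elements. For $\zeta\notin V$ put
$$v(\zeta)=\log^+\frac{\max_j|f_{a,j}(\zeta)|}{|f(\zeta)|}.$$
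Since $\max_j|f_{a,j}|^2\ge\Phi_a/k$, we have $u\le v+w+\log k$. By \eqref{wsmall} it is enough to prove the lemma with $v$ in place of $u$.

Consider one of the sets above on which $Q(t)=f(\zeta_0t^a)$ is not the zero polynomial. There, the numerator in the definition of $v$ is $\|Q\|$. For $x>0$, the subset of $\T^1$ where $|Q|\le e^{-x}\|Q\|$ has measure at most $c_2e^{-x/k}$, by (D5). It has at most $C|a|$ connected components, because $|Q|^2$ is a trigonometric polynomial of degree $O(|a|)$. So it contains at most $c_2ne^{-x/k}+C|a|$ points of $\mu_n$. Summing over the sets, we obtain
$$|\{\zeta\in H^\perp\setminus V:\ v(\zeta)>x\}|\le c_2Ne^{-x/k}+C\omega(H).$$
Integration in $x$ gives, for every $x_0>0$,
$$\sum_{E_H}\min\{v,A\log N\}\le x_0|E_H|+c_2kNe^{-x_0/k}+CA\,\omega(H)\log N.$$
The last term is $o(N)$, since $\omega(H)\le N^{1-1/m}$. As $x_0$ is arbitrary, the lemma follows.
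\end{proof}

\subsection{Values below a power of $N$}
The next lemma is the consequence of Habegger's theorem pointed out in \cite[\S2]{Dim}, in the form we need.

\begin{lem}\label{count}
For every $\varepsilon>0$ there is an $A$ such that, for all $N\ge2$, all but at most $AN^\varepsilon\log N$ points $\zeta\in\mu_N^m\setminus V$ satisfy
$$u(\zeta)\le A\bigl(\log N+w(\zeta)\bigr).$$
\end{lem}

\begin{proof}
The set $\mathcal X=\{\theta\in[0,1]^m:f(\ee(\theta))=0\}$ is compact and definable in $\R_{\rm an}$. We may assume that it is nonempty, since otherwise $u$ is bounded. If an analytic semialgebraic arc lies in $\mathcal X$, then $f\circ\ee$ vanishes on its Zariski closure, so the arc is mapped into $Z$ by (D3). As $Z$ is closed, $\ee(\mathcal X^{\rm alg})\subset Z$.

Take $c_1$ and $\vartheta$ from (D4). Write $\zeta=\ee(\theta)$, with $\theta\in[0,1)^m$ rational of height at most $N$. By \L ojasiewicz's inequality there is a $C_1$ such that, for $\lambda\ge1$,
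$$u(\zeta)\ge C_1\lambda\log N\quad\Longrightarrow\quad\dist(\theta,\mathcal X)<c_1^{-1}N^{-\lambda}.$$
The norm of $f(\zeta)$ is a nonzero integer, so $u(\zeta)\le N\log\ell$. Apply (D4) with $T=N$ to each $\lambda=2^j/\vartheta$, $j\ge0$, with $C_1\lambda\log N\le N\log\ell$. There are $O(\log N)$ such values. Discard the exceptional points for all of them.

Let $\zeta$ be a remaining point with $u(\zeta)\ge C_1\vartheta^{-1}\log N$. One of the values of $\lambda$ satisfies $C_1\lambda\log N\le u(\zeta)<2C_1\lambda\log N$. Then $\theta$ is within $N^{-\vartheta\lambda}$ of $\mathcal X^{\rm alg}$, and \eqref{distZ} gives $\vartheta\lambda\log N\le w(\zeta)+C$. Hence $u(\zeta)\le2C_1\vartheta^{-1}(w(\zeta)+C)$.
\end{proof}

\subsection{Extremely small values}
Dimitrov \cite{Dim} showed that, degenerate cases aside, only boundedly many $N$-torsion points can be exponentially close to $V$. We need a version with a power saving. It is obtained by separation of roots, an idea used for atoral polynomials in \cite{Hab2} and \cite{DH}.

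\begin{lem}\label{few}
There are constants $r,B$ and $\kappa>0$ such that, for all $N$, fewer than $r$ points $\zeta\in\mu_N^m\setminus V$ satisfy
\begin{equation}\label{violate}
u(\zeta)>B\bigl(N^{1-\kappa}+w(\zeta)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We first choose $r$ so that every subgroup of $(\C^\times)^m$ of rank at most $m$ has fewer than $r$ points in $V\setminus Z$. This is possible by (D2). Indeed, at a point $x$ of $V$ the terms of $f$ can be split into minimal vanishing subsums. For a given splitting, the ratios of terms within the subsums take boundedly many values as $x$ varies in the subgroup. If the differences of exponents within the subsums have rank $m$, these ratios leave boundedly many choices for $x$. If not, the differences are all orthogonal to some $a\ne0$, and $x\in Z_a$.

Put $\kappa=1/(2mr)$, and suppose that distinct points $\zeta_1,\dots,\zeta_r$ satisfy \eqref{violate}. The constants $C$ below do not depend on $B$. The relation lattice of $(\zeta_1,\dots,\zeta_r)\in\T^{mr}$ has index at most $N$. Lemma \ref{line} gives
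$$\zeta_i=\eta_i\xi^{a_i},\qquad \eta_i\in\mu_q^m,\qquad a=(a_1,\dots,a_r),\qquad q|a|\le CN^{1-2\kappa}.$$
Let $Q_i(t)=f(\eta_it^{a_i})$. Inequality \eqref{toroot} applies to each $Q_i$, and its first two terms are $O(N^{1-\kappa})$. If $B$ is large, it follows that $Q_i$ has a root $\beta_i$ with
\begin{equation}\label{betai}
|\beta_i-\xi|\le e^{-u(\zeta_i)/2k}.
\end{equation}
By Lemma \ref{arith}(iii), distinct roots of $Q_1\cdots Q_r$ are at distance at least
$$\exp\bigl(-Cq|a|\log(2|a|)\bigr)\ge\exp(-CN^{1-\kappa}).$$
So for large $B$ all the $\beta_i$ are equal to one number $\beta$.

The points $x_i=\eta_i\beta^{a_i}$ lie in $V$, and in a subgroup of rank at most $m$. By \eqref{betai}, $|x_i-\zeta_i|\le CNe^{-u(\zeta_i)/2k}$. For large $B$ this is less than $1/N$, so the $x_i$ are distinct. By \eqref{violate} and \eqref{distZ} it is also less than $\dist(\zeta_i,Z)$, so no $x_i$ is in $Z$. This contradicts the choice of $r$.
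\end{proof}

\subsection{Proof of Proposition \ref{Riemann}}
For the upper bound, replace $\log|P|$ by $\log\max(|P|,\delta)$, use equidistribution, and let $\delta$ tend to zero.

The lower bound is additive in $P$, so we may treat each irreducible factor $f$ separately. Since $\log|f|$ is bounded above, deleting $o(N)$ terms lowers the sum by at most $o(N)$. We may therefore take for $Y_H$ the set of all $\zeta\in H^\perp$ with $f(\zeta)\ne0$. By (R1), only the case considered in \S\ref{setup} remains.

Choose $\delta_H\in(0,1)$ tending to zero so slowly that
$$\sum_{\zeta\in H^\perp}\log\max(|f(\zeta)|,\delta_H)\ge N\mm(f)-o(N).$$
By equidistribution, the set $E_H=\{\zeta\in H^\perp:0<|f(\zeta)|<\delta_H\}$ has $o(N)$ elements. The zeros of $f$ contribute negatively to the last sum, so
$$\sum_{Y_H}\log|f|\ge N\mm(f)-\sum_{E_H}u-o(N).$$

Take $r,B,\kappa$ from Lemma \ref{few}, and then $A$ from Lemma \ref{count} with $\varepsilon=\kappa/2$. Split $E_H$ into three parts.
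\begin{itemize}
\item The points that are not exceptions in Lemma \ref{count} satisfy $u\le\min\{u,A\log N\}+Aw$. They contribute $o(N)$, by Lemma \ref{moderate} and \eqref{wsmall}.
\item The exceptions that do not satisfy \eqref{violate} contribute at most
$$ABN^{1-\kappa/2}\log N+B\sum_{E_H}w=o(N).$$
\item Fewer than $r$ points remain.
\end{itemize}
We have shown that
\begin{equation}\label{reduction}
\sum_{Y_H}\log|f|\ge N\mm(f)-r\max_{H^\perp\setminus V}u-o(N).
\end{equation}
Theorem \ref{Gelfond} bounds the maximum by $C\omega(H)^2\log^2(2N)$.\qed

\section{Proof of the main theorems}

It remains to compare torsion numbers with Riemann sums. The comparison can be extracted from L\^e's work on pseudo-isomorphisms \cite{Le}. Only one inequality is needed, and we prove it directly.

\begin{prop}\label{compare}
Let $\mathcal M$ be a finitely generated $\Z[G]$-module with first nonzero Alexander polynomial $\Delta$. There is a nonzero $g\in\Z[G]$ such that, with $Y_H=\{\zeta\in H^\perp:\Delta(\zeta)g(\zeta)\ne0\}$,
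$$\log|(\mathcal M_H)_{\tors}|\ge\sum_{\zeta\in Y_H}\log|\Delta(\zeta)|-o(N).$$
\end{prop}

\subsection{Reduction to cyclic modules}
We may assume that $\Delta$ is not a unit. Invert all elements of $\Z[G]$ that are prime to $\Delta$. The resulting ring is a unique factorisation domain with finitely many prime elements up to units, hence a principal ideal domain. Over it, $\mathcal M$ becomes the direct sum of a free module and of the localisation of
$$\mathcal E=\bigoplus_j\Z[G]/(f_j),\qquad\prod_jf_j=\Delta.$$
The module $\mathcal E$ embeds in its localisation. Clearing denominators, we obtain maps $\mathcal E\to\mathcal M\to\mathcal E$ whose composite is multiplication by an element $g$ prime to $\Delta$. Writing $\mathcal R=\Z[G/H]$, we deduce that
\begin{equation}\label{cyclic}
|(\mathcal M_H)_{\tors}|\ge\prod_j\bigl|g\cdot(\mathcal R/f_j\mathcal R)_{\tors}\bigr|.
\end{equation}

\subsection{Removing the zeros}
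Let $\mathsf p\in\Q[G/H]$ be the idempotent that takes the value $0$ on $Y_H$ and $1$ on the other characters. Put
$$J=|(\mathsf p\mathcal R+\mathcal R)/\mathcal R|,\qquad\Lambda=(1-\mathsf p)\mathcal R.$$
Then $\Lambda$ is a quotient ring of $\mathcal R$, and $[\Lambda:\Lambda\cap\mathcal R]=[\mathsf p\mathcal R:\mathsf p\mathcal R\cap\mathcal R]=J$.

\begin{lem}\label{J}
We have $\log J=o(N)$.
\end{lem}

\begin{proof}
By (D1), the torsion zeros of $\Delta g$ are the torsion points of a finite union of Galois orbits of proper cosets. Let $B$ be a subtorus and $\eta$ a torsion point. The Galois orbit of $\eta B$ is the union of the cosets that generate the cyclic group $\langle\eta\rangle B/B$. By M\"obius inversion, its indicator function is an integral combination of indicators of proper algebraic subgroups. Such combinations are closed under products, so the same holds for a finite union of orbits.

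It follows that $\mathsf p$ is a fixed integral combination of idempotents $\mathsf p_U$. Here $U$ runs over finitely many nonzero subgroups of $G$, independent of $H$, and $\mathsf p_U$ is the average of the elements of the image of $U$ in $G/H$. The order $n_U$ of this image tends to infinity with $\alpha(H)$. The group $(\mathsf p_U\mathcal R+\mathcal R)/\mathcal R$ has $N/n_U$ generators and is killed by $n_U$. Hence $\log J\le N\sum_U(\log n_U)/n_U=o(N)$.
\end{proof}

\begin{lem}\label{gcd}
For each $f=f_j$ we have $\log|\Lambda/(f,g)\Lambda|=o(N)$.
\end{lem}

\begin{proof}
Let $\Omega\subset(\R/\Z)^G$ be the dual of $\Z[G]/(f,g)$. The dual $F$ of the finite group $\Lambda/(f,g)\Lambda$ is a group of $H$-periodic points of $\Omega$. Fix $\varepsilon>0$ smaller than the inverse of the length of $f$.

Suppose that all coordinates of $x\in F$ are within $\varepsilon$ of $0$. Lift $x$ to a linear form $\tilde x$ on $\R[G/H]$ of modulus at most $\varepsilon$ on $G/H$. On each translate of $f$, the form $\tilde x$ takes an integer value of modulus less than one. So it vanishes on $f\,\R[G/H]$, which contains $(1-\mathsf p)\R[G/H]$. It also takes integer values on $\mathsf p\mathcal R\cap\mathcal R$, the kernel of $\mathcal R\to\Lambda$. Thus $x$ is determined by a character of $\mathsf p\mathcal R/(\mathsf p\mathcal R\cap\mathcal R)$, and there are at most $J$ such $x$.

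Let $\delta>0$. By (M2) there is a cube $W=[-b,b]^m\cap G$ and a partition of $\Omega$ into at most $e^{\delta|W|}$ sets, such that two points of the same set differ by less than $\varepsilon$ on $W$. For large $\alpha(H)$, take a maximal family of disjoint translates of $[0,b]^m$ in $G/H$. It has at most $2^mN/|W|$ members, and the corresponding translates of $W$ cover $G/H$. So the $H$-periodic points of $\Omega$ fall into at most $\exp(2^m\delta N)$ classes, within which all coordinates differ by less than $\varepsilon$. Each class contains at most $J$ points of $F$. We conclude by Lemma \ref{J}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{compare}]
Let $f=f_j$. It acts invertibly on $\Lambda\otimes\Q$, and $|\Lambda/f\Lambda|=\prod_{Y_H}|f(\zeta)|$. In particular the elements of $\Lambda\cap\mathcal R$ have finite order in $\mathcal R/f\mathcal R$. Under the projection $\mathcal R/f\mathcal R\to\Lambda/f\Lambda$, their multiples by $g$ map onto a subgroup of index at most $J$ in $g\cdot(\Lambda/f\Lambda)$. Therefore
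$$\bigl|g\cdot(\mathcal R/f\mathcal R)_{\tors}\bigr|\ge\frac{\prod_{Y_H}|f(\zeta)|}{J\,|\Lambda/(f,g)\Lambda|}.$$
Combine this with \eqref{cyclic} and Lemmas \ref{J} and \ref{gcd}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main2} and \ref{Main1}]
Let $(C_*,d_*)$ be the cellular chain complex of $\widehat X$, and let $\mathcal M$ be the cokernel of $d_{i+1}$. The quotient $\mathcal M/H_i(\widehat X)$ embeds in the free module $C_{i-1}$. So $\mathcal M$ and $H_i(\widehat X)$ have the same torsion submodule, and the same polynomial $\Delta$. In the same way $\mathcal M_H/H_i(X_H)$ is a free abelian group, so $(\mathcal M_H)_{\tors}=H_i(X_H)_{\tors}$.

The upper bound in Theorem \ref{Main2} is now (M1). The lower bound follows from Propositions \ref{compare} and \ref{Riemann}. For Theorem \ref{Main1}, take for $X$ a triangulation of the link exterior.
\end{proof}

\section{Examples and complements}

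\subsection{Coverings of two-component links}

\subsubsection*{Cyclic coverings}
Let $1\le b\le\sqrt N$, and send the two meridians to $1$ and $b$ in $\Z/N$. The kernel $H$ contains $(b,-1)$. If $|x|,|y|<b$ then $|x+by|<N$, and it follows that $\alpha(H)=b$. Thus \eqref{conj} holds whenever $b\to\infty$ and $b=o(\sqrt N/\log N)$. In the cyclic sequences of \cite{Rai}, the degree is instead chosen large enough once the images of the meridians have been fixed.

\subsubsection*{Product coverings}
For $H=n_1\Z\times n_2\Z$ with $n_1\le n_2$ we have $\alpha(H)=n_1$, and the hypothesis of Theorem \ref{Main1} is the one given in the introduction. In particular \eqref{conj} holds for the groups $\Z/n\times\Z/\lfloor n^\gamma\rfloor$, for every real $\gamma>0$. The case $\gamma=1$ is Dimitrov's theorem, and all others follow from Theorem \ref{Main1}.

\subsection{Fuglede--Kadison determinants}
L\"uck's determinant approximation conjecture was recently disproved for the Heisenberg group \cite{Kam}. For free abelian groups, Raimbault \cite{Rai} proved it along special sequences. Write $\pdet$ for the product of the nonzero singular values.

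\begin{cor}
Let $A$ be a matrix of rank $r\ge1$ over $\Z[G]$, and suppose that the greatest common divisor $\Delta$ of its minors of size $r$ is admissible. If $\alpha(H)\to\infty$ and $\omega(H)=o(\sqrt N/\log N)$, then $N^{-1}\log\pdet(A_H)$ tends to $\log\det_{\mathcal N(G)}(A)$.
\end{cor}

\begin{proof}
On $\T^m$, the sum of the squared moduli of the minors of size $r$ is $|\Delta|^2\Phi$, where $\Phi\in\Z[G]$ satisfies the hypothesis of (R2). This sum equals $\pdet(A(\zeta))^2$ wherever it is nonzero. Hence $\log\det_{\mathcal N(G)}(A)=\mm(\Delta)+\frac12\mm(\Phi)$.

We have $\pdet(A_H)=\prod_{\zeta\in H^\perp}\pdet(A(\zeta))$. The characters at which $A$ has rank $r$ give the required limit, by Proposition \ref{Riemann} and Lemma \ref{ui}. The others form a Galois-stable set of size $o(N)$. The product of $\pdet(A(\zeta))^2$ over that set is a positive integer, and it is at most $e^{o(N)}$.
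\end{proof}

\subsection{Galois orbits}
Dimitrov and Habegger \cite{DH} conjecture that the means of $\log|P|$ over Galois orbits of torsion points converge for every $P$. We obtain the following case, without a rate.

\begin{cor}
Let $P$ be admissible. Let $\zeta$ run through torsion points of order $N$ and relation lattice $H$, with $\alpha(H)\to\infty$, $\omega(H)=o(\sqrt N/\log N)$ and $N/\varphi(N)$ bounded. Then the mean of $\log|P|$ over the Galois orbit of $\zeta$ tends to $\mm(P)$. If $\mm(P)>0$, only finitely many of the numbers $P(\zeta)$ are units.
\end{cor}

\begin{proof}
The orbits become equidistributed in $\T^m$ (see \cite[\S1.1]{DH}), and by (D1) they eventually contain no zero of $P$. Each orbit fills a proportion of $H^\perp$ that is bounded below. By Proposition \ref{Riemann} and \eqref{tail}, the upper limit of the mean of $\log^+(\delta/|P|)$ over the orbit therefore tends to zero with $\delta$. The last assertion holds because the mean is zero when $P(\zeta)$ is a unit.
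\end{proof}

\subsection{The remaining range}
Inequality \eqref{reduction} holds along every sequence. So for two components, \eqref{conj} would follow in full from a bound $\log|f(\zeta)|\ge-o(N)$ at individual characters. Theorem \ref{Gelfond} gives $-O(N\log^2N)$ for all lattices, so closing the gap this way requires both removing the two logarithms and gaining an unbounded factor. Dimitrov and Habegger conjecture that, when $Dh(\beta)$ is bounded, the true dependence on the degree in Theorem \ref{logs} is $D^{1+\varepsilon}$. The proof above uses at least $D$ distinct values of $y$ and a degree in $y$ of at least $D$. When $q$ is bounded it does not go below $D^2$.

\appendix

\section{Polynomials in one variable}

Throughout the appendix, $Q$ is a nonzero Laurent polynomial with exponents in $[-d,d]$, where $d\ge1$ is an integer. Its roots are taken in $\C^\times$.

\begin{lem}\label{near}
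Suppose that $Q$ has at most $k$ terms. Let $|\xi|=1$, and let $0<\rho\le1$ be such that no root of $Q$ is at distance less than $\rho$ from $\xi$. Then
$$|Q(\xi)|\ge\|Q\|\,(\rho/6d^2)^{k-1}.$$
\end{lem}

\begin{proof}
We may assume that $Q$ has exactly $k$ terms. Write $\tilde Q=t^dQ=\sum_ic_it^{e_i}$, with $0\le e_i\le2d$ and $|c_1|=\|Q\|$. Factoring $\tilde Q$ shows that $|\tilde Q^{(j)}(\xi)|\le(2d/\rho)^j|Q(\xi)|$.

The operator $\prod_{i=2}^k(t\partial-e_i)$ sends $\tilde Q$ to a monomial whose coefficient has modulus at least $\|Q\|$. Write this operator as $\sum_{j<k}\gamma_jt^j\partial^j$. We have
$$(t\partial-e_i)\,t^j\partial^j=t^{j+1}\partial^{j+1}+(j-e_i)\,t^j\partial^j,$$
and $|j-e_i|\le2d$ for $j<k$. So $\sum|\gamma_j|\le(3d)^{k-1}$. Evaluating at $\xi$ gives the result.
\end{proof}

Part (iii) of the next lemma is Mahler's separation inequality \cite{Mah}, taken over a cyclotomic field.

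\begin{lem}\label{arith}
Suppose that $Q$ has coefficients in $\Z[\mu_q]$, and that all its Galois conjugates have length at most $\ell$.
\begin{itemize}
\item[(i)] We have $\|Q\|\ge\ell^{-q}$.
\item[(ii)] The heights of the roots of $Q$ add up to at most $\log\ell$. In particular, every root $\beta$ satisfies $[\Q(\mu_q,\beta):\Q]\,h(\beta)\le q\log\ell$.
\item[(iii)] Distinct roots satisfy $\log|\beta-\beta'|\ge-4qd\log(2d\ell)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), take the norm of a nonzero coefficient.

The product of the $\varphi(q)$ conjugates of $Q$ has integer coefficients, and its logarithmic Mahler measure is at most $\varphi(q)\log\ell$. This bounds the sum of the heights of its roots, which is $\varphi(q)$ times the same sum for $Q$. The conjugates of $\beta$ over $\Q(\mu_q)$ are roots of $Q$ of equal height, and (ii) follows.

For (iii), let $\beta_1,\dots,\beta_n$ be the distinct roots, so that $2\le n\le2d$. The square $\mathfrak d$ of their Vandermonde determinant is a nonzero element of $\Q(\mu_q)$. At a finite place, $|\mathfrak d|_v\le\prod_i\max(1,|\beta_i|_v)^{2n-2}$. At an archimedean place, Hadamard's inequality gives the same bound multiplied by $n^n$.

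At the given embedding, suppose that $|\beta|\ge|\beta'|$, and subtract the row of $\beta'$ from that of $\beta$ before applying Hadamard's inequality. For $j<n$ we have $|\beta^j-\beta'^j|\le n|\beta-\beta'|\max(1,|\beta|)^{n-1}$. So the bound there acquires a factor $(n|\beta-\beta'|)^2$. The product formula and (ii) give
$$0\le2\log(n|\beta-\beta'|)+\varphi(q)\bigl(n\log n+2n\log\ell\bigr),$$
which implies (iii).
\end{proof}

\end{document}
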